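\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pb}{\overline{p}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\kro}[2]{\genfrac(){}{}{#1}{#2}}
\newcommand{\modf}[2]{\mathcal{M}_{#1}({#2})}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

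\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Overpartition congruences modulo every odd prime]
{Families of congruences for the overpartition function modulo every odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryan, Sirolli, Villegas-Morales and Zheng found congruences modulo $m=3,5,7,11$ for the overpartition numbers $\pb(m\ell^2n)$, valid for all primes $\ell$ in certain residue classes. We determine when such congruences hold for an arbitrary odd prime $m$. The condition on the class of $\ell$ is always necessary, and in each class satisfying it a positive proportion of the primes give congruences. The condition is sufficient only for $m\leq 11$, which answers a question of Zheng. For $m=13,17,19$ we describe all the primes $\ell$ in terms of a single newform.
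\end{abstract}

\maketitle

\section{Introduction}

The partition function $p(n)$ satisfies Ramanujan's congruences: $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are divisible by $5$, $7$ and $11$ respectively. For larger prime moduli the known congruences involve a second prime $\ell$, which enters through a Hecke operator. Ono \cite{ono} showed that congruences involving $\ell^3$ exist modulo every prime $m\geq5$. Ahlgren, Allen and Tang \cite{aat} did the same for those involving $\ell^2$, whose first examples are due to Atkin.

\medskip

An overpartition is a partition in which the first copy of each part may be overlined \cite{cl}. Let $\pb(n)$ count the overpartitions of $n$. Both kinds of congruences for $\pb$ can be written in one way. Given an odd prime $m$ and $\epsilon\in\{0,\pm1\}$, let $\calL(m,\epsilon)$ be the set of odd primes $\ell\neq m$ such that
\begin{equation}\label{eqn:cong}
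\pb(m\ell^2n)\equiv0\pmod m\qquad\text{whenever }\ell^2\nmid n\text{ and }\kro{-mn}{\ell}=\epsilon .
\end{equation}
For $\epsilon=0$ this says that $m\mid\pb(m\ell^3n)$ for all $n$ prime to $\ell$.

The main results of Ryan, Sirolli, Villegas-Morales and Zheng \cite[Thms.~1.2 and~1.3]{rsvz} state that, for $m\in\{3,5,7,11\}$, the set $\calL(m,\epsilon)$ contains every odd prime $\ell$ with
\begin{equation}\label{eqn:cubic}
\ell^3-\epsilon\ell+1\equiv0\pmod m .
\end{equation}
(Their sign $\epsilon_{m,\ell}$ is our $\epsilon\kro{\ell}{m}$.) For $m=13,17,19$ they list finitely many primes found by computer. We settle the necessity and the sufficiency of \eqref{eqn:cubic} for every $m$.

\begin{thm}\label{thm:main}
Let $m$ be an odd prime and let $\epsilon\in\{0,\pm1\}$.
\begin{enumerate}
\item An odd prime $\ell\neq m$ belongs to $\calL(m,\epsilon)$ if and only if it satisfies \eqref{eqn:cubic} and, for $1\leq n\leq m/3$,
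\[
\pb(m\ell^2n)+\left(\kro{-mn}{\ell}-\epsilon\right)\ell^{-2}\,\pb(mn)+\ell^{-3}\,\pb(mn/\ell^2)\equiv0\pmod m .
\]
\item For every root $x$ of $X^3-\epsilon X+1$ modulo $m$, a positive proportion of the primes $\ell\equiv x\pmod m$ belong to $\calL(m,\epsilon)$.
\item If $m\geq13$, then in any reduced residue class, to any modulus, the proportion of primes belonging to $\calL(m,\epsilon)$ is at most $1/(m-1)$.
\end{enumerate}
\end{thm}

Here $\pb$ vanishes at non-integers, and proportions are natural densities, which exist in all cases. Zheng \cite[Sect.~6]{zheng} asked whether $3,5,7,11$ are the only $m$ for which all odd primes $\ell\equiv-1\pmod m$ give congruences with $\epsilon=0$. Part (c) shows that they are, and that for $m\geq13$ no finer congruence condition on $\ell$ can serve instead. Parts (a) and (b) show that, unlike for $p(n)$, some moduli admit no congruences with $\epsilon=\pm1$.

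\begin{coro}\label{coro:cubic}
The set $\calL(m,\epsilon)$ is infinite if $X^3-\epsilon X+1$ has a root modulo $m$, and empty otherwise. The primes $m$ for which both $\calL(m,1)$ and $\calL(m,-1)$ are empty have density $1/9$, and the smallest is $41$.
\end{coro}

For the three moduli treated numerically in \cite{rsvz}, the complete families are as follows.

\begin{thm}\label{thm:explicit}
Let $m\in\{13,17,19\}$, and let $\sum\tau_m(n)q^n$ be the newform in Table~\ref{tab:forms}. An odd prime $\ell\neq m$ belongs to $\calL(m,\epsilon)$ if and only if it satisfies \eqref{eqn:cubic} and
\[
\ell^2\,\tau_m(\ell)\equiv\epsilon\pmod m .
\]
In each class modulo $m$ satisfying \eqref{eqn:cubic}, these primes have proportion exactly $1/(m-1)$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c c l|c c c}
$m$ & weight & level & newform & $\epsilon=0$ & $\epsilon=1$ & $\epsilon=-1$\\\hline
$13$ & $10$ & $2$ & $q+16q^2-156q^3+\cdots$ & $4,10,12$ & none & $7$\\
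$17$ & $14$ & $2$ & $q-64q^2-1836q^3+\cdots$ & $16$ & $12$ & $11$\\
$19$ & $16$ & $1$ & $q+216q^2-3348q^3+\cdots$ & $8,12,18$ & $13$ & none
\end{tabular}
\caption{The newforms of Theorem~\ref{thm:explicit} and the solutions of \eqref{eqn:cubic}.}
\label{tab:forms}
\end{table}

In particular the bound in Theorem~\ref{thm:main} (c) is attained. For two of these moduli the condition on $\tau_m(\ell)$ can be traded for a condition on $n$.

\begin{thm}\label{thm:mod8}
Let $m\in\{13,17\}$, and let $\ell$ be any odd prime satisfying \eqref{eqn:cubic}. Then \eqref{eqn:cong} holds for all those $n$ with $mn\equiv3\pmod 8$.
\end{thm}

The case $(m,\ell,\epsilon)=(17,11,-1)$ was conjectured by Wei \cite[Sect.~4]{wei}.

For general $m$, the earlier existence results \cite{treneer,zheng,rsvz} concern $\epsilon=0$ and $\ell\equiv-1\pmod m$. To reach the other classes we use large Galois images, following \cite{aat}; see \cite{dicks} for extensions of that method to other cusp forms. The key step in part (c) adapts the theta cycle arguments of Kiming--Olsson \cite{ko} and Ahlgren--Boylan \cite{ab}. For part (a) we must show that certain forms cannot vanish modulo $m$ on a square class modulo $\ell$. Ahlgren, Beckwith and Raum \cite{abr} studied this problem for $p(n)$ and obtained density zero results. We need every $\ell$, and we use the Taylor--Wiles method.

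\bigskip

Section~\ref{sect:prelims} collects background on modular forms and Galois representations. Section~\ref{sect:classes} treats coefficients on square classes, and the results above are proved in Section~\ref{sect:proofs}.

\section{Preliminaries}\label{sect:prelims}

We fix an odd prime $m$ and an embedding $\overline\Q\subseteq\overline\Q_m$. The operators $U(d)$ and $V(d)$ send $\sum a(n)q^n$ to $\sum a(dn)q^n$ and $\sum a(n)q^{dn}$. They satisfy $(g\cdot h|V(d))|U(d)=(g|U(d))\cdot h$. We write $\zeta_p=e^{2\pi i/p}$.

\subsection*{Modular forms modulo $m$}

By a form modulo $m$ we mean a modular form over $\Fb$ in the sense of Katz, of integral weight and level prime to $m$. We use the following facts \cite{katz1,katz2}. Such a form is determined by its weight and its $q$-expansion. Nonzero forms with the same expansion have weights congruent modulo $m-1$. Reduction commutes with the action of $\SL_2(\Z)$ on forms for $\Gamma(N)$, and hence with traces. In weight $k\geq2$, every form modulo $m$ for a congruence subgroup of $\Gamma_1(4)$ lifts to characteristic zero.

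The next lemma is standard; compare \cite[Lemma II.5.9]{mazur}.

\begin{lemma}\label{lem:V}
Let $4\mid N$ and $m\nmid N$, let $k\geq2$, and let $\ell\nmid Nm$ be prime.
\begin{enumerate}
\item If $g$ is a power series and $g|V(\ell)$ is a form modulo $m$ of weight $k$ for $\Gamma_1(N)\cap\Gamma_0(\ell)$, then $g$ is a form modulo $m$ of weight $k$ for $\Gamma_1(N)$.
\item If $m-1\nmid k$, then no nonzero form modulo $m$ of weight $k$ for $\Gamma_1(N)$ is a power series in $q^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $g$ is a form for $\Gamma_1(N)\cap\Gamma^0(\ell)$, and its expansion shows that it is fixed by $\smat{1&1\\0&1}$. Together these generate $\Gamma_1(N)$.

For (b), let $S$ be the space of forms for $\Gamma_1(N)$ that are series in $q^\ell$. If $g\in S$, then $g|U(\ell)$ has level $N$ by (a). So $S$ is stable under the diamond operators, and
\[
\ell^{k-1}g|\langle\ell\rangle V(\ell)=g|T(\ell)-g|U(\ell)\in S .
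\]
Thus $V(\ell)$ preserves the finite dimensional space $S$, which must then consist of constants. These vanish because $m-1\nmid k$.
\end{proof}

\subsection*{Half-integral weight modular forms}

Let $\modf{k}{N}$ denote the holomorphic forms of weight $k$ for $\Gamma_0(N)$; see \cite{shimura} for half-integral $k$. We use $\theta=\sum_{n\in\Z}q^{n^2}$, the Eisenstein series $E_4$ and $D_2=1+24q+\cdots\in\modf22$, and the eta-quotients
\begin{gather*}
f=\frac{\eta(2z)}{\eta(z)^2}=\sum_{n\geq0}\pb(n)q^n,\qquad F=\frac1f=\sum_{n\in\Z}(-q)^{n^2},\\
B_2=\frac{\eta(4z)^8}{\eta(2z)^4}=q+4q^3+\cdots,\qquad
B_4=\frac{\eta(2z)^{16}}{\eta(z)^8}=q+8q^2+28q^3+\cdots .
\end{gather*}
We have $B_2\in\modf24$ and $F^8,B_4\in\modf42$, with $16B_2=\theta^4-F^4$ and $B_4=\theta^4B_2$. The forms for $\Gamma_1(4)$ of a given integral or half-integral weight have as a basis the monomials in $\theta$ and $B_2$ of that weight. These monomials have distinct orders at $\infty$ and leading coefficient $1$, so they remain independent modulo $m$.

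Put $\lambda=(m-3)/2$ if $m>3$, and $\lambda=2$ if $m=3$. Let $\calV$ be the reduction of $\modf{\lambda+1/2}{4}$, that is, the $\Fb$-span of the series $\theta^{2\lambda+1-4i}B_2^i$ with $0\leq i\leq\lambda/2$. For $\ell\nmid2m$, Euler's criterion and quadratic reciprocity show that $T(\ell^2)$ acts on $\calV$ by
\begin{equation}\label{eqn:hecke}
\sum a(n)q^n\longmapsto\sum\left(a(\ell^2n)+\kro{-mn}{\ell}\ell^{-2}a(n)+\ell^{-3}a(n/\ell^2)\right)q^n .
\end{equation}
This formula commutes with the substitution $q\mapsto-q$.

\begin{lemma}\label{lem:gm}
The reduction $g_m$ of $\sum_{n\geq0}\pb(mn)(-q)^n$ modulo $m$ lies in $\calV$. Moreover $g_3=\theta^5$.
\end{lemma}

\begin{proof}
We argue as in \cite[Sect.~3]{wei}. Since $g_m=\theta^{-1}|U(m)$ and $\theta^m=\theta|V(m)$ modulo $m$, we have $\theta g_m=\theta^{m-1}|U(m)$. For $m>3$ this is the reduction of $\theta^{m-1}|T(m)$, which vanishes at the cusp $1/2$ and so is divisible by $\theta$ in $\Z[\theta,B_2]$. For $m=3$ it equals $\theta^2|V(3)=\theta^6$.
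\end{proof}

\subsection*{Galois representations}

Let $G=\Gal(\overline\Q/\Q)$, and let $G'$ be its closed commutator subgroup. Let $\omega$ be the cyclotomic character modulo $m$, and let $\omega_2$ be a fundamental character of level $2$ of the inertia group $I_m$. We denote by $\calR$ the set of continuous semisimple representations $G\to\GL_2(\Fb)$ with the following properties:
\begin{itemize}
\item they are unramified outside $2m$ and have determinant $\omega^{-3}$;
\item inertia at $2$ acts unipotently;
\item the two characters of $I_m$ are $1,\omega^{-3}$ or $\omega_2^{m-4},\omega_2^{m(m-4)}$.
\end{itemize}

The space $\modf{\lambda+1/2}{4}$ has a basis of Hecke eigenforms, and each has the same eigenvalues as an eigenform in $\modf{2\lambda}{2}$. For cusp forms this is due to Shimura and Niwa \cite{shimura,niwa}. On Eisenstein series the eigenvalue of $T(\ell^2)$ is $1+\ell^{2\lambda-1}$ \cite[Prop.~3.1]{rsvz}. The attached $m$-adic representations have semisimplified reductions in $\calR$. When the reduction is reducible, the $m$-adic trace on $I_m$ is $1+\chi^{2\lambda-1}$, with $\chi$ the cyclotomic character. These are theorems of Deligne, Fontaine and others; see \cite[Thm.~2.1]{aat}.

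Let $\TT$ be the $\Z_m$-algebra generated by the $T(\ell^2)$, $\ell\nmid2m$, on $\modf{\lambda+1/2}{4}$. By Chebotarev's theorem, the traces of these representations define a continuous function
\[
t\colon G\to\TT,\qquad t(\Frob_\ell)=T(\ell^2).
\]

\section{Coefficients modulo $m$ on square classes}\label{sect:classes}

Throughout this section $\ell\neq m$ is an odd prime. Our aim is the following nonvanishing statement.

\begin{prop}\label{prop:classes}
Let $h=\sum a(n)q^n\in\calV$ be nonzero, with $a(5)\neq0$ if $m=3$. For each $\epsilon\in\{0,\pm1\}$ there is an $n$ with $\ell^2\nmid n$, $\kro n\ell=\epsilon$ and $a(n)\neq0$.
\end{prop}

Starting from a counterexample, we multiply by theta series, as Ono and Skinner do in \cite{os}, to obtain many forms of integral weight killed by $T(\ell)$. An auxiliary prime, in the spirit of the good dihedral primes of \cite{kw}, makes their Galois images large. The Taylor--Wiles method \cite{tw,kisin2} then shows that the kernel of $T(\ell)$ is too small to contain them. Manning and Shotton \cite{ms} used that method for a related purpose, namely Ihara's lemma for Shimura curves.

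The first lemma is a variant of an argument in \cite{abr}.

\begin{lemma}\label{lem:UV}
Let $h=\sum a(n)q^n\in\calV$, let $p\nmid2m$ be prime and let $p\nmid b$. If $a(n)=0$ for all $n\equiv b\pmod p$, then $h|U(p)=c\,h|V(p)$ for some $c\in\Fb$.
\end{lemma}

\begin{proof}
For $u\in\F_p$ put $X_u=h((z+u)/p)\,\theta(z)$. These are forms modulo $m$ for $\Gamma_1(4)\cap\Gamma(p)$, a space on which $\Gamma_1(4)$ acts through $\SL_2(\F_p)$. Lower triangular matrices multiply $X_0$ by the Legendre symbol of a diagonal entry. The element $w=\smat{0&-1\\1&0}$ sends $X_0$ to $c_0\,h(pz)\theta(z)$ for a constant $c_0$. For $u\neq0$ it sends $X_u$ to $\kro upX_{-1/u}$, because $\smat{1&u\\0&1}w=\smat{u&0\\1&1/u}\smat{1&-1/u\\0&1}$.

By hypothesis $\sum_u\zeta_p^{-bu}X_u=0$. Apply $w$, divide by $\theta$, and keep the integral powers of $q$. This gives
\[
c_0\,h|V(p)+\Bigl(\sum_{u\neq0}\kro up\zeta_p^{-bu}\Bigr)h|U(p)=0,
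\]
and the Gauss sum is nonzero modulo $m$.
\end{proof}

\begin{lemma}\label{lem:reduce}
If Proposition~\ref{prop:classes} fails, then there are a sign $\epsilon'$ and an eigenform $h=\sum a(n)q^n\in\calV$ for all $T(p^2)$, $p\nmid2\ell m$, such that:
\begin{enumerate}
\item if $a(n)\neq0$, then $\ell^2\mid n$ or $\kro n\ell=\epsilon'$;
\item $a(n_0)\neq0$ for some $n_0\geq1$ whose squarefree part does not divide $2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a counterexample. If $\epsilon=\pm1$, it satisfies (a) by Lemma~\ref{lem:UV}.

If $\epsilon=0$, then $h|U(\ell)=h'|V(\ell)$ with $h'=h|U(\ell^2)$. Apply Lemma~\ref{lem:V} (a) to $(h|U(\ell))\,\theta(\ell z)$ and to $(h|U(\ell))^2$. It shows that $h'\theta$ and $h'^2$ are homogeneous polynomials in $\theta$ and $B_2$. Since $(h'\theta)^2=\theta^2h'^2$, the first is divisible by $\theta$, so $h'\in\calV$. By \eqref{eqn:hecke}, both forms $h\pm\ell^2(h|T(\ell^2)-h')\in\calV$ satisfy (a), with opposite signs. Their sum is $2h$.

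In either case we obtain a nonzero form satisfying (a), with $a(5)\neq0$ if $m=3$. For $m=3$ every element of $\calV$ is an eigenform, and we take $n_0=5$. For $m=5$ the space $\calV$ is spanned by $\theta^3$, and we take $n_0=3$.

Let $m\geq7$. The forms satisfying (a) are preserved by the $T(p^2)$ with $p\nmid2\ell m$, so we can choose an eigenform $h$ among them. Let $\rho_h\in\calR$ be its representation. Since $h^2$ has odd weight, $h$ is not constant, and $a(n_1)\neq0$ for some $n_1\geq1$.

Suppose that (b) fails, and let $p\nmid\ell n_1$ split completely in $\Q(\sqrt2,\sqrt m)$. Then $a(n)$ vanishes on the nonresidues modulo $p$, so $a(p^2n)=c\,a(n)$ for all $n$ by Lemma~\ref{lem:UV}. Let $\Lambda$ be the eigenvalue of $T(p^2)$. Evaluating \eqref{eqn:hecke} at $n_1$ and $p^2n_1$ gives
\[
\Lambda=c\pm p^{-2},\qquad \Lambda c=c^2+p^{-3},
\]
whence $\Lambda=\pm(p^{-1}+p^{-2})$. By Chebotarev's theorem, the eigenvalues of $\rho_h(\sigma^2)$ have ratio $\omega(\sigma)^{\pm2}$ for every $\sigma\in G$. Take $\sigma\in I_m$ with $\omega(\sigma)$ of order $m-1$. By the definition of $\calR$, this ratio equals $\omega(\sigma)^{\pm6}$ or has order dividing $m+1$. So $m-1\mid8$ or $\frac{m-1}2\mid m+1$, and both are false.
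\end{proof}

For the rest of the section we assume that Proposition~\ref{prop:classes} fails. We fix $h,\epsilon',n_0$ as in Lemma~\ref{lem:reduce}, the representation $\rho_h\in\calR$ of $h$, and a lift of $h$ to $\modf{\lambda+1/2}{4}$, whose coefficients we still call $a(n)$. By (b) there is a prime $r\neq\ell$, and then a prime $d\nmid2m$, such that
\[
r\equiv1\pmod{8m},\qquad\kro{n_0}r=-1,\qquad\kro dr=1,\qquad\kro{-dr}\ell=-\epsilon'.
\]
Put $N=4dr^3$, $k=\lambda+1$ and
\[
H=\sum_{n\equiv n_0\,(r)}a(n)q^n,\qquad\vartheta=\sum_{x\in\Z}\zeta_r^{x}q^{drx^2},\qquad Y=H\vartheta .
\]
Then $Y$ has weight $k$ for $\Gamma_1(N)$, and it is nonzero modulo $m$. Decompose its reduction into generalized eigenspaces for the Hecke and diamond operators away from $Nm$. Fix a nonzero component, and let $\rb$ be the corresponding semisimple representation.

\begin{lemma}\label{lem:big}
The projective image of $\rb$ is conjugate to $\PSL_2(\F_0)$ or $\PGL_2(\F_0)$ for a field $\F_0\subseteq\Fb$ with more than $5$ elements. The image of inertia at $r$ in it is nontrivial.
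\end{lemma}

\begin{proof}
Let $\smat{*&b\\c&*}\in\Gamma_1(4dr)$. The form $H(z/r)\theta(z)$ is invariant under $\Gamma_1(4)\cap\Gamma(r)$, so this matrix multiplies it by $\zeta_r^{n_0b}$. By the transformation law of Jacobi's theta function, it multiplies $\vartheta(z/r)/\theta(z)$ by $\zeta_r^{-c/4dr}$. Hence it multiplies $Y(z/r)$ by $\zeta_r^{n_0b-c/4dr}$.

On the determinant one part of the pro-$r$ Iwahori subgroup of $\GL_2(\Q_r)$, this is the character of the ramified simple stratum defined by $\smat{0&-1/4dr\\n_0&0}$. That matrix generates the field $E=\Q_r(\sqrt{-n_0dr})$. Since $r$ is odd, the central character on $1+r\Z_r$ can be removed by a twist. Therefore every automorphic representation contributing to $Y$ is supercuspidal at $r$. Its parameter is induced from a character of $E^\times$ whose quotient by its conjugate is wildly ramified \cite[Sects.~14, 19, 20 and 34]{bh}.

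Wild inertia at $r$ is a pro-$r$ group, so its image is unchanged by reduction modulo $m$. By local-global compatibility \cite{carayol1}, $\rb$ is irreducible on $G_{\Q_r}$, its projective image there contains an element of order $r$, and $E$ is the only quadratic extension from which this restriction is induced.

Suppose that $\rb$ is induced from a quadratic field. That field is unramified outside $2dmr$ and has completion $E$ at $r$. It is thus $\Q(\sqrt{rD})$ with $D\mid2dm$, and $-n_0dD$ is a square modulo $r$. This is impossible, since $-1,2,d,m$ are squares modulo $r$ and $n_0$ is not. As $r>24$, the claim follows from Dickson's classification \cite[Thm.~2.47]{ddt}.
\end{proof}

Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_m$, with residue field $\F$. We take it large enough to contain $\zeta_r$ and the $a(n)$, and so that $\F$ contains the entries and eigenvalues of the image of $\rb$. Let $\Sigma$ be the set of primes dividing $N\ell m$, and let $G_\Sigma$ be the largest quotient of $G$ unramified at the primes outside $\Sigma$. Put $s=\dim H^1(G_\Sigma,\ad^0\rb(1))$.

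\begin{lemma}\label{lem:tw}
For each $\nu\geq1$ there is a set $Q$ of $s$ primes outside $\Sigma$ such that:
\begin{enumerate}
\item each $p\in Q$ satisfies $p\equiv1\pmod{Nm^\nu}$ and $\rho_h(\Frob_p)=1$, and $\rb(\Frob_p)$ has distinct eigenvalues;
\item the map $H^1(G_\Sigma,\ad^0\rb(1))\to\bigoplus_{p\in Q}H^1(\Q_p,\ad^0\rb(1))$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be obtained by adjoining the $Nm^\nu$-th roots of unity to the field cut out by $\rho_h$. Let $L'/L$ be cut out by $\rb$. The normal subgroup $\ker\rho_h$ contains inertia at $r$. By Lemma~\ref{lem:big}, its image under $\rb$ has commutator subgroup $\SL_2(\F_0)$. So $\SL_2(\F_0)$ lies in $\Gal(L'/L)$, and it is normal in $\Gal(L'/\Q)$.

This group acts irreducibly on $\ad^0\rb$, with $H^1=0$ \cite[Lemma 2.48]{ddt}. By inflation-restriction, a cocycle $\kappa$ with nonzero class restricts to a homomorphism on $G_{L'}$ whose image spans $\ad^0\rb$. Choose $\sigma\in G_L$ such that $\rb(\sigma)$ has distinct eigenvalues. After multiplying $\sigma$ by an element of $G_{L'}$, we may assume that $\kappa(\sigma)$ lies outside the proper subspace $(\sigma-1)\ad^0\rb$. Chebotarev's theorem now gives a prime as in (a) at which the class of $\kappa$ is nonzero. Each such prime lowers the dimension of the kernel in (b) by one, so we repeat this $s$ times.
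\end{proof}

Given $\nu$ and $Q$, let $P=\prod_{p\in Q}p$. Let $\Delta\cong(\Z/m^\nu)^s$ be the quotient of $(\Z/P)^\times$ by its $m^\nu$-th powers, and let $\Gamma_Q$ be the kernel of $\Gamma_1(N)\cap\Gamma_0(P)\to\Delta$. Denote by $S_Q$ the $\rb$-component of the forms of weight $k$ for $\Gamma_Q$ over $\F$. The group $\Delta$ acts on it by diamond operators.

\begin{lemma}\label{lem:free}
Some $Y_Q\in S_Q$ is killed by $T(\ell)$ and has zero annihilator in $\F[\Delta]$.
\end{lemma}

\begin{proof}
For $\delta\in\Delta$, let $\vartheta_\delta$ be the part of $\vartheta$ in which $x$ is prime to $P$ and has image $\delta$. Put $Y_\delta=(H\vartheta_\delta)|U(P^2)$. By \cite[Prop.~2.1]{shimura}, the group $\Gamma_1(N)\cap\Gamma_0(P^2)$ permutes the $H\vartheta_\delta$ through the translations of $\Delta$. The operator $U(P)$ lowers $\Gamma_0(P^2)$ to $\Gamma_0(P)$. So the $Y_\delta$ are forms for $\Gamma_Q$, permuted by $\Delta$ in the same way. Let $Y_Q$ be the $\rb$-component of the reduction of $Y_1$.

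Suppose that $a(n)$ is nonzero modulo $m$ and that $\ell\mid n+drx^2$. By Lemma~\ref{lem:reduce} (a) and the choice of $d$, we have $\ell\mid x$ and $\ell^2\mid n$. Thus modulo $m$ the series $Y_1|U(\ell)$, and with it $Y_1|T(\ell)$, is a series in $q^\ell$. As $m-1\nmid k$, Lemma~\ref{lem:V} (b) gives $Y_Q|T(\ell)=0$.

Every nonzero ideal of $\F[\Delta]$ contains the sum of the elements of $\Delta$. It remains to show that the $\rb$-component of
\[
\sum_{\delta\in\Delta}Y_\delta=\sum_{e\mid P}\mu(e)\,\bigl((H|U(e^2))\,\vartheta\bigr)\big|U(P^2/e^2)
\]
is nonzero modulo $m$. Here we used that the terms of $\vartheta$ with $e\mid x$ add up to $\vartheta|V(e^2)$, because $e\equiv1\pmod r$.

We take the trace down to $\Gamma_1(N)$. Let $p\in Q$. On forms of level prime to $p$, the operator $U(p^2)$ is the sum over $p^2$ of the $p^2+p$ cosets in the double coset of $\smat{1&0\\0&p^2}$. Following it by the trace from $\Gamma_0(p)$, which has $p+1$ terms, gives $p$ times the operator of that double coset. In half-integral weight this operator is $T(p^2)$, and $H|T(p^2)\equiv2H$ by Lemma~\ref{lem:tw} (a). In weight $k$ it is $T(p)^2-(p+1)p^{k-2}\equiv T(p)^2-2$. In the term indexed by $e$ we first take the traces at the primes dividing $e$, which commute with $U(P^2/e^2)$. Summing over $e$, we find that the trace is congruent to
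\[
Y\Big|\prod_{p\in Q}\bigl(T(p)^2-4\bigr).
\]
Each factor is invertible on the $\rb$-component, because $\rb(\Frob_p)$ has determinant $1$ and distinct eigenvalues. The $\rb$-component of $Y$ is nonzero, so we are done.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
We let $\nu$ grow; constants below do not depend on it. Let $\TT_Q$ be the local $\mathcal O$-algebra generated by the Hecke and diamond operators away from $NPm$ on the $\rb$-component for $\Gamma_Q$ in characteristic zero. It is reduced and $\mathcal O$-flat, it acts on $S_Q$, and it carries a lift $\rho_Q$ of $\rb$ \cite{carayol2}.

Write the $m$-primary part of the diamond character as $\psi^2$, with $\psi$ of $m$-power order. Then $\psi$ is unramified at $\ell$ and $m$, and the determinant of $\rho_Q\otimes\psi^{-1}$ is independent of $Q$. Let $R_Q$ be the universal ring for deformations of $\rb$ with this determinant that are unramified outside $\Sigma\cup Q$. Let $B$ be its image in $\TT_Q/\operatorname{Ann}(Y_Q)$, a local $\F$-algebra with maximal ideal $\mathfrak m_B$. We establish three properties of $B$.

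\emph{First, $\dim_\F B\geq(m^\nu/2)^s$.} Let $p\in Q$. Since $p^2$ does not divide the level, inertia at $p$ has trace $1+\psi^2$ on $\rho_Q$, and trace $\psi+\psi^{-1}$ on the twist. So $B$ contains $\delta+\delta^{-1}$ for every $\delta$ in the factor of $\Delta$ at $p$. The bound follows from Lemma~\ref{lem:free}.

\emph{Second, $\mathfrak m_B^{Cm^\nu}=0$ for a constant $C$.} The invariants $S_Q^\Delta$ are the $\rb$-component for $\Gamma_1(N)\cap\Gamma_0(P)$. No form new at a prime $p\in Q$ contributes to it, since the eigenvalues of $\rb(\Frob_p)$ would then have ratio $p\equiv1$. Hence $C_0=\dim S_Q^\Delta$ is $2^s$ times the dimension at level $N$, and the $C_0$-th power of the maximal ideal of $\TT_Q$ kills $S_Q^\Delta$. Let $I$ be the augmentation ideal of $\F[\Delta]$. The same power then maps $S_Q[I^{i+1}]$ into $S_Q[I^i]$ for every $i$. The claim follows because $I^{sm^\nu+1}=0$.

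\emph{Third, for $j=4|\Sigma|-1$, the ring $B[[y_1,\dots,y_j]]$ is a quotient of a fixed complete local Noetherian $\F$-algebra $R$ of dimension $j+s-1$.} Adding framings at $\Sigma$ turns $R_Q$ into $R_Q[[y_1,\dots,y_j]]$. For a set $Q$ as in Lemma~\ref{lem:tw}, this ring is topologically generated by $s+|\Sigma|-2$ elements over the completed tensor product of the local lifting rings, with fixed determinant, at the primes $v\in\Sigma$. This is the computation in \cite[Prop.~3.2.5]{kisin2}. The maps from the local rings to $B[[y_1,\dots,y_j]]$ factor through the following $\F$-algebras; see \cite{kisin1} and \cite[Sect.~3]{gee} for the first two dimensions.
\begin{itemize}
\item For $v\neq\ell,m$: the special fibre of the reduced $\mathcal O$-flat quotient, of dimension $3$.
\item For $v=m$: the special fibre of the crystalline lifting ring with Hodge--Tate weights $0,k-1$, of dimension $4$.
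\item For $v=\ell$: the ring of unramified lifts in which Frobenius has trace zero, because $T(\ell)$ kills $Y_Q$. It has dimension $2$, since both the trace and the determinant are fixed.
\end{itemize}
The total dimension is $3(|\Sigma|-2)+4+2+(s+|\Sigma|-2)=j+s-1$.

Now put $M=Cm^\nu$. By the second and third properties, $R/\mathfrak m_R^{2M}$ surjects onto $B[[y_1,\dots,y_j]]/(y_1,\dots,y_j)^M$. The first of these rings has length $O(m^{\nu(j+s-1)})$. By the first property, the second has length $\gg m^{\nu(j+s)}$. This is a contradiction for large $\nu$.
\end{proof}

\section{Proofs}\label{sect:proofs}

We begin by turning the congruences into a condition on one Hecke operator. Its sufficiency is the usual source of such congruences.

\begin{prop}\label{prop:criterion}
An odd prime $\ell\neq m$ belongs to $\calL(m,\epsilon)$ if and only if
\[
g_m|T(\ell^2)=\epsilon\ell^{-2}g_m .
\]
\end{prop}

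\begin{proof}
Let $h=g_m|T(\ell^2)-\epsilon\ell^{-2}g_m\in\calV$. For $n$ as in \eqref{eqn:cong}, its $n$-th coefficient is $(-1)^n\pb(m\ell^2n)$ by \eqref{eqn:hecke}. By Proposition~\ref{prop:classes}, these all vanish only when $h=0$. The proposition does apply for $m=3$, since $h$ is then a multiple of $\theta^5$, whose fifth coefficient is $112$.
\end{proof}

The next result separates the four small moduli from all the others.

\begin{prop}\label{prop:noteis}
If $m\geq13$, then $g_m$ is not an eigenform of $T(9)$.
\end{prop}

\begin{proof}
Let $\Phi=B_4f^9=q+26q^2+352q^3+\cdots$. We first check the identity
\begin{equation}\label{eqn:T9}
\sum_{n\geq0}\left(27\,\pb(9n)+3\kro{-n}3\pb(n)+\pb(n/9)\right)q^n=28f+4096\,\Phi .
\end{equation}
Identities of this kind are due to Garvan and Morrow; see \cite{sg}. After $q\mapsto-q$, the left side becomes $27\,\theta^{-1}|T(9)$, in weight $-1/2$. Its only pole is at the cusp $1/2$, of at most $9$ times the order of the pole of $\theta^{-1}$. So both sides land in $\modf44$ when multiplied by $\theta^9$, and it is enough to compare coefficients up to $q^2$. They agree, as $\pb(9)=154$ and $\pb(18)=3948$.

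Suppose that $g_m$ is an eigenform. Its constant term shows that the eigenvalue is $28/27$. Applying $U(m)$ to \eqref{eqn:T9} then gives $\Phi|U(m)=0$ modulo $m$. We now work modulo $m$ with
\[
\Psi=\Phi F^{m^2}=B_4F^{m^2-9}\in\modf K2,\qquad K=\tfrac{m^2-1}2,
\]
and with $\Theta=q\frac{d}{dq}$. We have $\Theta^i\Psi=F^{m^2}\Theta^i\Phi$ for all $i$, and so $\Theta^{m-1}\Psi=\Psi$.

Let $w_i$ be the filtration of $\Theta^i\Psi$, the least weight in which it occurs. By \cite{katz2}, $w_{i+1}=w_i+m+1$ if $m\nmid w_i$, and otherwise $w_{i+1}$ is smaller than this by a positive multiple of $m-1$. Also, $\Theta$ does not lower the order at any cusp. Since $B_4F^{16}=\eta^{24}$, the form $\Psi$ has no zeros modulo $m$ away from the cusps. Therefore $\Theta^i\Psi/\Psi$ is a nonzero holomorphic form modulo $m$ of weight $w_i-K$. In particular $w_i\geq K=w_0$.

As $K\equiv\frac{m-1}2\pmod m$, the first drop occurs on passing to $i_0=\frac{m+3}2$. Since $i_0(m+1)=4+\frac{m+5}2(m-1)$, we get
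\[
w_{i_0}=K+4+e(m-1)\equiv\tfrac{m+7}2-e\pmod m,\qquad0\leq e\leq\tfrac{m+3}2 .
\]
If $e\geq1$, none of $w_{i_0},\dots,w_{m-2}$ is divisible by $m$, and so $w_{m-1}>K$. This is false, and hence $e=0$. Thus $\Theta^{i_0}\Phi/\Phi$ has weight $4$ and constant term $1$, so for some $c$
\[
\Theta^{i_0}\Phi=\Phi\cdot\bigl(E_4(2z)+cB_4\bigr).
\]
The coefficients of $q^2$ and $q^3$ give $104\kro2m=26+c$ and $3168\kro3m=592+34c$. Eliminating $c$, we find that $m$ divides
\[
884\kro2m-792\kro3m-73 .
\]
For the sign pairs $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ this number is, respectively,
\[
19,\qquad7\cdot229,\qquad-3\cdot11\cdot53,\qquad-3\cdot5\cdot11 .
\]
But $\kro2{19}=\kro2{229}=\kro3{53}=-1$, so no prime $m\geq13$ qualifies.
\end{proof}

The following lemma is the level $2$ analogue of the results in \cite[Sect.~3]{aat}.

\begin{lemma}\label{lem:images}
Let $m\geq13$.
\begin{enumerate}
\item The only reducible element of $\calR$ is $1\oplus\omega^{-3}$.
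\item If $\rho\in\calR$ is irreducible, then up to conjugation $\rho(G')=\SL_2(\F_\rho)$ and $\rho(G)\subseteq\GL_2(\F_\rho)$ for some finite field $\F_\rho\subseteq\Fb$.
\item Let $\rho_1,\dots,\rho_n\in\calR$ be irreducible, no two of them related by an automorphism of $\Fb$. Then $G'$ surjects onto $\prod_i\SL_2(\F_{\rho_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) both characters are unramified outside $m$. So they are powers of $\omega$, and the condition on $I_m$ identifies them.

For $\rho\in\calR$, the ratio of the two characters of $I_m$ has order $(m-1)/\gcd(3,m-1)$ or $(m+1)/\gcd(5,m+1)$. This order is at least $6$, except that it can be $4$ when $m\in\{13,19\}$.

We claim that if $\rho$ and $\rho\otimes\xi$ both lie in $\calR$, then $\xi=1$. Indeed, $\xi^2=1$ and $\xi$ is unramified outside $m$. If $\xi\neq1$, it must interchange the two characters of $I_m$, and their ratio would have order $2$.

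So an irreducible $\rho\in\calR$ is not dihedral. Suppose its projective image is $A_4$, $S_4$ or $A_5$. Then it is $S_4$, we have $m\in\{13,19\}$, and $I_m$ has image of order $4$. Inertia at $2$ is unipotent, so it has trivial image. The quotient $S_3$ then gives an unramified cyclic cubic extension of $\Q(\sqrt{13})$ or $\Q(\sqrt{-19})$. Both fields have class number one, so this cannot happen.

By Dickson's classification we may now assume that $\rho(G')=\SL_2(\F_\rho)$ and $\rho(G)\subseteq\Fb^\times\GL_2(\F_\rho)$. The Frobenius over $\F_\rho$ carries $\rho$ to a twist of itself lying in $\calR$. By the claim, the twisting character is trivial. This proves (b).

The groups in (c) are perfect, so it is enough to treat $n=2$ \cite[Lemma 3.3]{ribet}. Suppose that surjectivity fails. The automorphisms of $\PSL_2(\F_\rho)$ come from $\PGL_2(\F_\rho)$ and from the field. So by Goursat's lemma, after a conjugation and a field automorphism, the two projective representations agree on $G'$. They then agree on $G$, since $G'$ is normal and its image has trivial centralizer. Thus $\rho_2$ is a twist of $\rho_1$, and $\rho_2=\rho_1$ by the claim. This contradicts the hypothesis.
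\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An element of $\calV$ vanishes if its coefficients vanish for $0\leq n\leq\lambda/2$, and $\lambda/2\leq m/3$. So (a) follows from Proposition~\ref{prop:criterion} and \eqref{eqn:hecke}, with $n=0$ giving \eqref{eqn:cubic}.

For $m\leq11$, part (b) is contained in \cite[Thms.~1.2 and~1.3]{rsvz}. Let $m\geq13$. Let $A=\TT/\operatorname{Ann}(g_m)$, a finite $\F_m$-algebra generated by the values of $t$, and put
\[
Z=\{\sigma\in G:\ t(\sigma)=\epsilon\,\omega(\sigma)^{-2}\text{ in }A\}.
\]
This set is open, closed and stable under conjugation. By Proposition~\ref{prop:criterion}, $\calL(m,\epsilon)$ consists of the primes $\ell\nmid 2m$ with $\Frob_\ell\in Z$. Chebotarev's theorem reduces (b) to finding an element of $Z$ with $\omega=x$. It reduces (c) to showing that $Z$ has relative measure at most $1/(m-1)$ in each coset of $G'$.

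\emph{Proof of} (b). Each homomorphism $A\to\Fb$ carries $t$ to the trace of some $\rho\in\calR$. By Lemma~\ref{lem:images} there is $\sigma$ with $\omega(\sigma)=x$ and $\tr\rho(\sigma)=1+x^{-3}=\epsilon x^{-2}$ for all these $\rho$. Then $t(\sigma)-\epsilon x^{-2}$ is nilpotent in $A$. By Newton's formulas, $t(\sigma^m)=t(\sigma)^m$ in $A$. So for large $i$ we have $\sigma^{m^i}\in Z$, and $\omega(\sigma^{m^i})=x$.

\emph{Proof of} (c). Suppose that one of these $\rho$ is irreducible, and let $v=|\F_\rho|\geq m$. A coset of $G'$ is spread evenly over the $v^3-v$ matrices of some determinant. At most $v^2+v$ of them have a prescribed trace. This gives the bound $1/(v-1)\leq1/(m-1)$.

Otherwise $A$ is local with residue field $\F_m$, and $t$ reduces to $1+\xi$, where $\xi=\omega^{-3}$. By Proposition~\ref{prop:noteis} we have $A\neq\F_m$. So there is a surjection $A\to A_1=\F_m[X]/(X^2)$.

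We use Wiles's pseudo-representations \cite{wiles}. Write the $m$-adic representations as $\smat{a&b\\c&d}$, in bases where a complex conjugation $\iota$ acts by $\smat{1&0\\0&-1}$. The functions
\[
a(\sigma)=\tfrac12\bigl(t(\sigma)+t(\iota\sigma)\bigr),\quad d=t-a,\quad y(\sigma,\tau)=b(\sigma)c(\tau)=a(\sigma\tau)-a(\sigma)a(\tau)
\]
take values in $\TT$, and we map them to $A_1$. Modulo $X$ they become $1$, $\xi$ and $0$. Matrix multiplication therefore gives, in $A_1$,
\begin{equation}\label{eqn:cocycle}
y(\sigma\tau,\gamma)=y(\tau,\gamma)+\xi(\tau)y(\sigma,\gamma),\qquad
y(\gamma,\sigma\tau)=y(\gamma,\sigma)+\xi(\sigma)y(\gamma,\tau).
\end{equation}

Let $G_0=\ker\xi$. We claim that $y$ is nonzero on $G_0\times G_0$. A cocycle as in \eqref{eqn:cocycle} that vanishes on $G_0$ is a multiple of $1-\xi$, and ours vanish at $\iota$. So if the claim fails, then $y=0$ everywhere. In that case $a$ is a character of order dividing $m$, and $t=1+\xi+(a-1)(1-\xi)$. On $I_m$ we have $t=1+\xi$, by Section~\ref{sect:prelims}. The elements of $I_m$ with $\xi\neq1$ generate $I_m$, so $a$ is unramified outside $2$ and hence trivial. Then $t$ takes values in $\F_m$ and cannot generate $A_1$. This proves the claim.

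By \eqref{eqn:cocycle}, $y$ is biadditive on $G_0\times G_0$. Conjugating its first argument by $\gamma$ multiplies it by $\xi(\gamma)^{-1}$, and conjugating the second multiplies it by $\xi(\gamma)$. As $\xi^2\neq1$, it is not symmetric. Choose $\sigma,\tau\in G_0$ with $\kappa=y(\sigma,\tau)-y(\tau,\sigma)\neq0$, and put $z=(\tau\sigma)^{-1}\sigma\tau\in G'$. Then $y(z,\cdot)=y(\cdot,z)=0$, so $a(\gamma z)=a(\gamma)a(z)$ and $d(\gamma z)=d(\gamma)d(z)$ for all $\gamma\in G$. Taking $\gamma=\tau\sigma$ gives $a(z)=1+\kappa$ and $d(z)=1-\kappa$. Hence
\[
t(\gamma z)=t(\gamma)+\kappa\,(1-\xi(\gamma))\qquad\text{for all }\gamma\in G .
\]
If $\gamma\in Z$, then $x=\omega(\gamma)$ satisfies \eqref{eqn:cubic}. Such an $x$ has $x^3\neq1$, since otherwise $\epsilon x=2$ and $m$ would divide $2$, $7$ or $9$. So the sets $Zz^i$ with $0\leq i<m$ are disjoint. Thus $Z$ has relative measure at most $1/m$ in each coset of $G'$.
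\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:cubic}]
The first claim follows from Theorem~\ref{thm:main} (a) and (b). The cubics $X^3-X+1$ and $X^3+X+1$ have Galois group $S_3$ and discriminants $-23$ and $-31$, so their splitting fields are linearly disjoint. Each has no root modulo a third of the primes, which gives the density $1/9$. The value $41$ is found by direct inspection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $m=13,17,19$, let $W$ be the two dimensional space
\[
F^3\modf42,\qquad F^7\modf42,\qquad F^5D_2\,\modf42,
\]
respectively. By \cite[Table 4]{rsvz}, the series $g=f|U(m)$ is congruent to an element of $W$. The Fricke involution of level $4$, normalized to fix $\theta$, changes the sign of $\theta^4-32B_2$, which is the image of $D_2$ under $q\mapsto-q$. Since $F^8$ and $D_2^2$ span $\modf42$, this substitution identifies $W$ with a full Fricke eigenspace in $\modf{\lambda+1/2}4$. So $W$ is stable under the $T(\ell^2)$.

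The forms in $W$ with no constant term make up a stable line, spanned by
\[
\phi_{13}=F^3B_4,\qquad\phi_{17}=F^7B_4,\qquad\phi_{19}=F^5D_2B_4 .
\]
Their coefficients of $q^9$ are $-75$, $-1107$ and $-5535$. Adding $\kro{(-1)^\lambda}33^{\lambda-1}$ gives the $T(9)$-eigenvalues $-156$, $-1836$ and $-3348$. The other systems of eigenvalues in $\modf{m-3}2$ have $T(3)$-eigenvalue $1+3^{m-4}$, or $1236$ in weight $14$, or $6252$ in weight $16$. Therefore $\phi_m|T(\ell^2)=\tau_m(\ell)\phi_m$ for all odd primes $\ell$.

Modulo $m$ we can thus write
\begin{equation}\label{eqn:cl}
g|T(\ell^2)-(1+\ell^{-3})\,g=c_\ell\,\phi_m .
\end{equation}
Since $T(\ell^2)$ and $T(9)$ commute,
\[
c_\ell\,\bigl(\tau_m(3)-1-3^{-3}\bigr)=c_3\,\bigl(\tau_m(\ell)-1-\ell^{-3}\bigr).
\]
Here $c_3\neq0$ by Proposition~\ref{prop:noteis}, and $\tau_m(3)\not\equiv1+3^{-3}$ by Table~\ref{tab:forms}. So $c_\ell=0$ exactly when $\tau_m(\ell)\equiv1+\ell^{-3}$. The criterion now follows from Proposition~\ref{prop:criterion}.

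By Lemma~\ref{lem:images} and the value of $\tau_m(3)$, the representation of the newform maps $G'$ onto $\SL_2(\F_m)$. If $x$ satisfies \eqref{eqn:cubic}, then $x^{-3}\neq1$. So exactly $m^2+m$ of the $m^3-m$ matrices with determinant $x^{-3}$ have eigenvalues $1$ and $x^{-3}$. This gives the proportion $1/(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod8}]
Let $\ell$ satisfy \eqref{eqn:cubic}, and let $n$ be as in \eqref{eqn:cong}. The $n$-th coefficient of the left side of \eqref{eqn:cl} is then $\pb(m\ell^2n)$. So it is enough to show that $\phi_{13}$ has no exponent $\equiv7\pmod8$, and that $\phi_{17}$ has none $\equiv3\pmod8$.

Write $\theta=u+v$, where $u$ and $v$ collect the even and the odd squares. Then $F=u-v$ and $2B_4=uv(u^2+v^2)(u+v)^4$. The exponents $\equiv3\pmod4$ come from the monomials whose degree in $v$ is $\equiv3\pmod4$. In $\phi_{13}$ and $\phi_{17}$ these monomials add up to
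\[
-v^3\,u^4(u^4-v^4)\qquad\text{and}\qquad4v^7\,u^4(u^4-v^4).
\]
By Jacobi's identities $u^4(u^4-v^4)=F(8z)^8$, and all exponents of $v$ are $\equiv1\pmod8$. The claim follows.
\end{proof}

\begin{rmk}
Theorem 1.5 of \cite{rsvz} asserts congruences with $\epsilon=\pm1$ for the primes in its Table 2. Those primes are $\equiv2\pmod{13}$, $\equiv10,14\pmod{17}$ and $\equiv3\pmod{19}$. None of them satisfies \eqref{eqn:cubic}, so by Theorem~\ref{thm:main} (a) those congruences do not hold as stated. The entries satisfy $1+\ell^{2\lambda-1}\equiv\pm\ell^{\lambda}$, which suggests that they were selected with $\ell^\lambda$ in place of $\ell^{\lambda-1}$. The admissible classes are those in Table~\ref{tab:forms}. The results of \cite{rsvz} used above are not affected.
\end{rmk}

\end{document}
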